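\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\sph}{\mathbb S^2}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\vm}{v_{\text{\o}}}
\newcommand{\sJ}{\sqrt J}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\PP}{\mathbf P}
\newcommand{\IP}{\{\mathbf I-\mathbf P\}}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\mm}{\mathsf m}
\newcommand{\mn}{\mathsf n}
\newcommand{\me}{\mathsf e}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

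\begin{document}
\title[Relativistic Vlasov-Maxwell-Boltzmann with general kernels]
{Stability and Sharp Decay for the Relativistic Vlasov-Maxwell-Boltzmann System with General Collision Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Strain proved that the J\"uttner equilibrium of the two-species relativistic Vlasov-Maxwell-Boltzmann system in a periodic box is stable when the collision kernel is constant and the mean magnetic field is small. We prove stability for hard and soft interactions, with angular cutoff or with an angular singularity of any order $\gamma<2$, and for an arbitrary mean magnetic field. The kernel need not be smooth or of product form. For data with $N$ derivatives, the energy of order $n$ decays like $t^{-(N-n)}$ for every $0\le n\le N$, and we show that this rate is optimal.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
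\tableofcontents

\section{Introduction and formulation}

For the Newtonian Vlasov-Maxwell-Boltzmann system, the stability of Maxwellians was proved by Guo \cite{G03} for hard spheres. It is now known for soft potentials and for kernels without angular cutoff \cite{DLYZ13,DLYZ17}. Much less is known for the Lorentz invariant system. Guo and Strain \cite{GS} proved stability for a constant kernel, the ``hard ball''. Charged particles, however, have cross sections which depend strongly on the energy and concentrate at small angles. In this paper we treat a class of kernels with both features, we allow a mean magnetic field of any size, and we determine the exact rate of convergence.

As in \cite{GS}, we set all physical constants equal to one and use one kernel for all pairs of species. For $x\in\T^3=[-\pi,\pi]^3$ and $p\in\R^3$, write $p^0=\ang p=\sqrt{1+|p|^2}$ and $\hat p=p/p^0$. The system is
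\begin{equation}\label{VMB}
\partial_tF_\pm+\hat p\cdot\nabla_xF_\pm\pm(E+\hat p\times B)\cdot\nabla_pF_\pm=Q(F_\pm,F_++F_-),
\end{equation}
\begin{equation}\label{Max}
\partial_tE-\nabla\times B=-\mathcal J,\quad \partial_tB+\nabla\times E=0,\quad
\nabla\cdot E=\varrho,\quad\nabla\cdot B=0,
\end{equation}
where $[\varrho,\mathcal J]=\int[1,\hat p](F_+-F_-)\,dp$. A factor $4\pi$ has been absorbed into $F_\pm$. The collision operator is
\[
Q(F,G)=\int_{\R^3}\int_{\sph}\vm\,\sigma(g,\theta)\,[F(p')G(q')-F(p)G(q)]\,d\omega\,dq,
\]
with
\[
g=g(p,q)=\sqrt{2(p^0q^0-p\cdot q-1)},\qquad s=g^2+4,\qquad \vm=\frac{g\sqrt s}{2p^0q^0}.
\]
The four-momenta obey $p^\mu+q^\mu=p'^\mu+q'^\mu$. In the center of momentum frame, $\omega$ is the direction of $p'$ and $\theta$ is the scattering angle.

The mean $\bar B$ of $B$ is conserved, and $[F_\pm,E,B]=[J,0,\bar B]$ with $J=e^{-p^0}$ is a steady state. We put
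\[
F_\pm=J+\sJ f_\pm,\qquad f=[f_+,f_-],\qquad U=[E,B-\bar B].
\]
Let $\xi=\operatorname{diag}(1,-1)$ and $\Omega=(p\times\bar B)\cdot\nabla_p$. Then \eqref{VMB} becomes
\begin{equation}\label{pert}
\partial_tf+(\CT+\CV_U+L)f=\me+\Gamma(f,f),\qquad \me=(E\cdot\hat p)\sJ\,[1,-1],
\end{equation}
where
\begin{gather*}
\CT=\hat p\cdot\nabla_x+\frac{\xi}{p^0}\Omega,\qquad
\CV_U=\xi\Big\{\big(E+\hat p\times(B-\bar B)\big)\cdot\nabla_p-\tfrac12E\cdot\hat p\Big\},\\
\Gamma_\pm(f,h)=J^{-1/2}Q\big(\sJ f_\pm,\sJ(h_++h_-)\big),\\
Lf=-\Gamma(f,[\sJ,\sJ])-\Gamma([\sJ,\sJ],f).
\end{gather*}
We assume that the data have the masses, momentum and energy of the steady state:
\begin{equation}\label{cons}
\begin{gathered}
\iint\sJ f_\pm=0,\qquad \iint p\sJ(f_++f_-)=-\int E\times B,\\
\iint p^0\sJ(f_++f_-)=-\frac12\int|U|^2 .
\end{gathered}
\end{equation}

\subsection{The collision measure}
We work with the measure (see \cite{dG})
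\[
d\mu=\vm\sigma\,d\omega\,dq\,dp
=s\sigma\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\frac{dp\,dq\,dp'dq'}{p^0q^0p'^0q'^0}.
\]
It is invariant under Lorentz transformations and under the exchanges $(p,q)\leftrightarrow(p',q')$ and $(p,p')\leftrightarrow(q,q')$. Set $\Delta\Psi=\Psi(p',q')-\Psi(p,q)$ and $(u_1\otimes u_2)(p,q)=u_1(p)u_2(q)$. For scalar functions define
\begin{equation}\label{weak}
\ang{\Gamma^\phi(u_1,u_2),h}=-\frac12\int\Delta(u_1\otimes u_2)\,\Delta(h\otimes\phi)\,d\mu .
\end{equation}
The first exchange gives $\Gamma_\pm(f,h)=\Gamma^{\sJ}(f_\pm,h_++h_-)$ when $\sigma$ is integrable in $\omega$. Otherwise this is the definition of $\Gamma$. We will see that \eqref{weak} converges absolutely, so $\Gamma$ is the limit of its angular truncations.

Passing to the center of momentum frame, one finds
\begin{equation}\label{geom}
p'^\mu=\cos^2\tfrac\theta2\;p^\mu+\sin^2\tfrac\theta2\;q^\mu+\tfrac g2\sin\theta\;e^\mu,\qquad d\omega=\sin\theta\,d\theta\,de,
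\end{equation}
where $e^\mu$ runs over the circle of unit four-vectors orthogonal to $p^\mu$ and $q^\mu$. Thus the invariant momentum transfer $\bar g$ satisfies
\[
\bar g:=g(p,p')=g(q,q')=g\sin\tfrac\theta2,\qquad g(p',q)=g(p,q')=g\cos\tfrac\theta2 .
\]

\medskip
\noindent\textbf{Hypothesis on the collision kernel:}
The function $\sigma\ge0$ is measurable. There are exponents
\[
0\le\gamma<2,\qquad \kappa\in\R,\qquad b<4
\]
and constants $C,c_0,g_0>0$ with the following properties.
\begin{itemize}
\item[(H1)] For $g>0$ and $0<r\le1$,
\[
\int_{\{\bar g\ge r\}}\sigma\,d\omega\le Cr^{-\gamma}\big(g^{-b}\mathbf 1_{g\le1}+g^{2\kappa}\mathbf 1_{g>1}\big).
\]
\item[(H2)] We have $\int\sigma\,d\omega>0$ for all $g>0$, and for $g\ge g_0$,
\[
\int_{\{\bar g\ge c_0,\ \cos(\theta/2)\ge c_0\}}\sigma\,d\omega\ge c_0g^{2\kappa}.
\]
\item[(H3)] If $\gamma>0$, then $\sigma\ge c_0g^{2\kappa+2}\bar g^{-2-\gamma}$ for $g\ge g_0$ and $\bar g\le c_0$.
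\end{itemize}
In the proofs we may and do assume $b\ge1$, $g_0\ge2$ and $c_0\le1/12$.

The following kernels satisfy the hypothesis.
\begin{enumerate}
\item The hard ball $\sigma=1$, with $\gamma=\kappa=0$.
\item $\sigma\approx g^\rho\sigma_0(\theta)$ with $0\ne\sigma_0\in L^1(\sph)$ and any $\rho>-4$. This is the whole range in which the collision frequency is finite. Here $\gamma=0$ and $\kappa=\rho/2$.
\item The hard and soft kernels of Dudy\'nski and Ekiel-Je\.zewska \cite{DE}, in the form used in \cite{S10}, and the short range kernel $\sigma=1/s$. Again $\gamma=0$.
\item The screened Coulomb kernel $\sigma\approx s(\bar g^2+\lambda^2)^{-2}$ with $\lambda>0$. Here $\gamma=\kappa=0$.
\item $\sigma\approx g^\rho\sigma_0(\theta)$, where $\sigma_0\approx\theta^{-2-\gamma}$ near $\theta=0$ and $\sigma_0$ is integrable elsewhere, for any $0<\gamma<2$ and $\rho+\gamma>-4$. Here $2\kappa=\rho+\gamma$.
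\end{enumerate}

\section{Statement of the main results}

Write $\partial^\alpha_\beta=\partial_x^\alpha\partial_p^\beta$. We associate with the kernel the numbers
\[
N_0=\begin{cases}4,&\kappa\ge0,\\5,&-1\le\kappa<0,\\9,&\kappa<-1,\end{cases}
\qquad
K=\begin{cases}0,&\gamma=0\text{ and }\kappa\ge0,\\3|\kappa|,&\text{otherwise}.\end{cases}
\]
Let $\tau=1$ if $\kappa\ge-1$, and $\tau=\ang p^{1+\kappa}+(1+t)^{-11/10}$ if $\kappa<-1$. The energy of order $n$ is
\[
\CE_{n,\ell}(t)=\sum_{|\alpha|+|\beta|\le n}\big\|\ang p^{\ell+K(n-|\alpha|-|\beta|)}\tau^{2|\beta|}\partial_\beta^\alpha f(t)\big\|_{L^2}^2+\|U(t)\|_{H^n}^2 .
\]
The dissipation is measured in the space $D$ with norm
\[
|h|_D=\big|\ang p^{\kappa/2}h\big|_{H^{\gamma/2}(\R^3)} .
\]
Given $N$ and $\ell$, let $\mathbb X$ be the class of $f$ for which the weighted derivatives in $\CE_{N,\ell}$ belong to $C_tL^2_{x,p}\cap L^2_tL^2_xD$ on compact time intervals. A \emph{solution} is a distributional solution with $f\in\mathbb X$ and $U\in C_tH^N$. Data are \emph{admissible} if $B$ has mean $\bar B$ and they satisfy \eqref{cons} and the two divergence constraints in \eqref{Max}.

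\begin{theorem}\label{main}
Assume \textup{(H1)--(H3)}. Let $\bar B\in\R^3$, $\ell\ge0$ and $N\ge N_0$ be arbitrary. There is $\delta_0>0$ such that, for all admissible data with $\CE_{N,\ell}(0)\le\delta_0$, the system \eqref{Max}, \eqref{pert} has a unique global solution. It satisfies
\begin{equation}\label{decay}
\CE_{n,\ell}(t)\lesssim(1+t)^{-(N-n)}\CE_{N,\ell}(0),\qquad n=0,1,\dots,N .
\end{equation}
If $F_\pm\ge0$ at $t=0$, then $F_\pm\ge0$ for all $t$.
\end{theorem}

The rate in \eqref{decay} cannot be improved for any of these kernels.

\begin{theorem}\label{sharp}
In the setting of Theorem \ref{main} there is $c>0$ such that the following statements hold. In both, the data are admissible, satisfy $F_\pm\ge0$, and can be taken with $\CE_{N,\ell}(0)>0$ arbitrarily small.
\begin{itemize}
\item[(i)] For each $t\ge0$ there is a solution with
\[
\|U(t)\|_{H^n}^2\ge c(1+t)^{-(N-n)}\CE_{N,\ell}(0),\qquad 0\le n\le N.
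\]
\item[(ii)] There is one solution with
$\inf_{t\ge0}(1+t)^{N-n+\delta}\|U(t)\|_{H^n}^2>0$ for all $\delta>0$ and $0\le n\le N$.
\end{itemize}
\end{theorem}

For the hard ball we have $N_0=4$, $K=0$ and $\tau=1$, so Theorem \ref{main} contains the main theorem of \cite{GS}. (The time derivatives in the norm used there are recovered from the equations.) Even in that case, the removal of smallness on $\bar B$ and the lower bounds go beyond \cite{GS}. We do not claim that $N_0$ and $K$ are the smallest possible.

After \cite{GS}, Liu and Xiao \cite{LX} treated short range interactions in the whole space. Hydrodynamic limits are studied in \cite{GX,WXZ}, and Cao and Li \cite{CL} proved the stability of vacuum for a class of cutoff kernels. Without fields, stability is due to Glassey and Strauss \cite{GS93} and Strain \cite{S10} for cutoff kernels. Jang and Strain \cite{JS} proved it for singularities of order $0<\gamma<1$, and they identified the norm of $D$. If $\bar B=0$, $U(0)=0$ and $f_+(0)=f_-(0)$, then $U\equiv0$ by uniqueness and the symmetry between the charges. So Theorem \ref{main} also gives stability for the relativistic Boltzmann equation in the range $1\le\gamma<2$, which is not treated in \cite{JS}. Unlike \cite{JS}, we require momentum derivatives of the data. For the Newtonian system, a large background magnetic field is considered in \cite{LZ}, and the weak damping of high frequencies is analyzed in \cite{DS,LYZ}.

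\subsection{Ideas of the proof}
Momentum derivatives were the main obstacle in \cite{GS}. We take them along Lorentz boosts and rotations, for which $Q$ obeys a Leibniz rule. This rule is due to Cao and Li \cite{CL}. Three difficulties remain.

The first is to obtain matching upper and lower bounds for rough, singular kernels. For the upper bounds we apply the Cauchy-Schwarz inequality to \eqref{weak} and then average over an intermediate point, a device used by Imbert and Silvestre \cite{IS}. Doing this in the six variables $(p,q)$ reduces the singular case to the cutoff case, with each function replaced by a square function. For the lower bounds we use that $\ang{Lf,f}$ is monotone in $\sigma$, and we choose a different minorant for each task.

The second is that for soft kernels neither the commutators with $\CT$ nor the Lorentz force can be absorbed by the dissipation. Treating $\Omega$ as a separate vector field makes the commutators triangular, whatever the size of $\bar B$. The factor $\tau$ then trades momentum weights for powers of $t$. Time weights serve a similar purpose in \cite{DLYZ17}.

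The third is that the highest derivatives of $E$ are not dissipated, while the source $\me$ does not cancel in weighted estimates. We remove it by a normal form. It rests on the fact that particles are slower than light, as does the field representation of Glassey and Strauss \cite{GS86}. The same normal form proves Theorem \ref{sharp}.

\subsection{Notation}
Single bars and $\ang{\cdot,\cdot}$ refer to the variable $p$. Double bars and $(\cdot,\cdot)$ include integration in $x$. Thus $|\cdot|_2$ and $\|\cdot\|$ are $L^2$ norms, and $\|\cdot\|_D$ is the norm of $L^2_xD$. We put $|h|_\nu=|\ang p^{\kappa/2}h|_2$. Constants may depend on $\sigma,\bar B,N,\ell$, but not on $t$ unless we say so. We often use the elementary inequalities (cf.\ \cite[Lemma 3.1]{GS93})
\begin{equation}\label{elem}
\max\Big\{\frac{p^0}{q^0},\frac{q^0}{p^0}\Big\}\le s\le4p^0q^0,\qquad
\frac{|p-q|}{\sqrt{p^0q^0}}\le g\le|p-q|,\qquad \vm\le2 .
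\end{equation}
For the first one, note that $s=2+2\cosh r$ and $p^0\le e^rq^0$, where $r$ is the hyperbolic distance from $p$ to $q$ on the mass shell.

\subsection{Organization of the paper}
Section \ref{s:nonlin} contains the upper bounds for $\Gamma$ and its derivatives. Section \ref{s:lin} contains the coercivity of $L$ and the weighted linear estimate. Both theorems are proved in Section \ref{s:global}.

\section{Estimates for the nonlinear collision operator}\label{s:nonlin}

Let $Z_i=p^0\partial_{p_i}$ be the generators of the boosts. A \emph{word} is a triple $A=(\alpha,I,j)$, where $\alpha$ is a multi-index, $I=(i_1,\dots,i_{|I|})$ is an ordered tuple in $\{1,2,3\}$, and $j\ge0$ is an integer. We set
\[
\CZ^A=\partial_x^\alpha Z_{i_1}\cdots Z_{i_{|I|}}\Omega^j,\qquad |A|=|\alpha|+|I|+j,\qquad d(A)=2|I|+j .
\]
The symbol $c(\hat p)$ denotes any polynomial in $\hat p$. The fields $Z_i$ and $\Omega$ preserve the functions of the form $c(\hat p)$, and those of the form $c(\hat p)/p^0$. Moreover
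\begin{equation}\label{comm}
[Z_i,Z_l]=\hat p_iZ_l-\hat p_lZ_i,\qquad [Z_i,\Omega]=\sum_l\beta_{il}Z_l,
\end{equation}
where $(\beta_{il})$ is a constant antisymmetric matrix.

Two constants $M\ge1$ and $0<\eta\le1$ will be fixed in Section \ref{s:lin}. Put $\varpi=M+p^0$. From now on we replace $\ang p$ by $\varpi$ in the definition of $\tau$, which gives an equivalent weight. In all cases
\begin{equation}\label{tau}
\begin{gathered}
\tau\le2,\qquad \tau/\varpi\le\varpi^\kappa+(1+t)^{-11/10}\mathbf 1_{\kappa<-1},\qquad \varpi^{-K}\tau^{-2}\le\varpi^\kappa,\\
\varpi^{K}\tau^2\ge\varpi^{\kappa/2}\quad\text{if }\gamma>0.
\end{gathered}
\end{equation}
For $|A|\le n\le N$ define
\[
w_{A,n}=\varpi^{\ell+K(n-|A|)}\vartheta_A,\qquad \vartheta_A=\varpi^{-|I|-j}\tau^{d(A)},
\]
\[
\nn f_n^2=\sum_{|A|\le n}\eta^{d(A)}\|w_{A,n}\CZ^Af\|^2,\qquad
\nn f_{n,D}^2=\sum_{|A|\le n}\eta^{d(A)}\|w_{A,n}\CZ^Af\|_D^2 .
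\]
We write $(\!(\cdot,\cdot)\!)_n$ for the inner product of $\nn\cdot_n$, and $w_A=w_{A,n}$ when $n$ is understood. Finally let
\[
\CH_n=\nn f_n^2+\|U\|_{H^n}^2,\qquad \CD_n=\nn f_{n,D}^2+\|U\|_{H^{n-1}}^2 .
\]
Since $\partial_{p_i}=Z_i/p^0$ and $K+\kappa/2\ge0$, we have
\begin{equation}\label{equiv}
\CE_{n,\ell}(t)\lesssim\CH_n(t),\qquad \CH_n(0)\lesssim\CE_{n,\ell}(0),\qquad \CH_{n-1}\lesssim\CD_n .
\end{equation}
On bounded time intervals $\tau\approx1$, and there $\CH_n\approx\CE_{n,\ell}$.

Each of the weights $w=1$ and $w=w_{A,n}$ is a function of $p^0$ which satisfies
\begin{equation}\label{adm}
|dw/dp^0|\le C_0\,w/(M+p^0),
\end{equation}
with $C_0$ independent of $M$ and $t$. Also $\partial_tw\le0$. Uniformly in $t$, the functions $w^{\pm1}$ and their derivatives grow at most polynomially.

We next introduce a square function. For $u$ on $\R^3$, let $\osc_iu(p)^2$ be the mean of $|u(p+z)-u(p)|^2$ over $|z|\le2^{-i}$. Define
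\[
(Su)^2=|u|^2+\sum_{i\ge0}2^{i\gamma}(\osc_iu)^2\quad\text{if }\gamma>0,\qquad Su=|u|\quad\text{if }\gamma=0 .
\]
For functions of $(p,q)$ we average over the product of two such balls. Since $\gamma<2$, we have pointwise
\begin{equation}\label{Sprod}
S(u_1\otimes u_2)\lesssim Su_1\otimes Su_2,\qquad S(mu)\lesssim\sup(|m|+|\nabla m|)\,Su,
\end{equation}
where the supremum is over the unit ball, or product of unit balls, about the point. In particular $S(wu)\approx wSu$ whenever $|\nabla w|\lesssim w$. Plancherel's theorem gives $|Su|_2\approx|u|_{H^{\gamma/2}}$, and hence $|u|_D\approx|Su|_\nu$.

The purpose of this section is to prove the following estimates.

\begin{theorem}\label{nonlin}
Let $N\ge4$ and $|A|\le n\le N$. Then
\begin{align}
|(w_A^2\CZ^A\Gamma(f,f),h)|&\lesssim\nn f_N\nn f_{n,D}\|w_Ah\|_D,\label{NL1}\\
|(w_A^2[\CZ^A,L]f,h)|&\lesssim\sum_{|A'|\le n,\ d(A')<d(A)}\|w_{A'}\CZ^{A'}f\|_D\|w_Ah\|_D,\label{NL2}
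\end{align}
and the constant in \eqref{NL2} does not depend on $\eta$. If $S\tilde f\lesssim Sf$ pointwise, then
\begin{equation}\label{NL3}
|(\Gamma(\tilde f,u),h)|+|(\Gamma(u,\tilde f),h)|\lesssim\big(\nn f_N\|u\|_D+\nn f_{N,D}\|u\|\big)\|h\|_D .
\end{equation}
\end{theorem}

\subsection{Estimates without derivatives}
Put
\[
\lambda(p,q)=(p^0+q^0)^\kappa+|p-q|^{1-b}\mathbf 1_{g\le1}.
\]
If $g\le1$, the four energies $p^0,q^0,p'^0,q'^0$ are within a factor $5$ of each other, by \eqref{elem}. As $b<4$, it follows that
\begin{equation}\label{lamint}
\int\lambda(p,q)e^{-\delta q^0}dq\lesssim_\delta(p^0)^\kappa\qquad(\delta>0).
\end{equation}

\begin{lemma}\label{tail}
For $0<r\le1\le R$,
\[
\int_{\{|p'-p|>r,\ \min(q^0,q'^0)\le R\}}\vm\sigma\,d\omega\lesssim r^{-\gamma}R^C\lambda(p,q).
\]
If $\gamma=0$, the condition $|p'-p|>r$ may be omitted.
\end{lemma}

\begin{proof}
On the domain of integration, $z=|p'-p|=|q'-q|$ satisfies $\bar g\ge z/\sqrt{R(R+z)}\ge r/(2R)$. So we may apply (H1) with $r/(2R)$. Suppose that the domain is not empty. Both $s$ and $p^0+q^0$ are conserved in a collision. Applying \eqref{elem} to $(p,q)$ or to $(p',q')$ therefore gives
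\[
(p^0+q^0)/(2R^2)\le s\le4R(p^0+q^0).
\]
This settles the case $g>1$. If $g\le1$, then $p^0,q^0\le5R$, and $\vm g^{-b}\lesssim g^{1-b}\lesssim R^C|p-q|^{1-b}$. For the last claim let $r\to0$.
\end{proof}

We call a collision \emph{short} if $\gamma>0$ and $|p'-p|\le1/2$, and \emph{long} otherwise.

\begin{lemma}\label{short}
Let $\Lambda(p,q)>0$ satisfy $\Lambda(p',q')\approx\Lambda(p,q)$ in short collisions. Then
\[
\int_{\rm short}\Lambda|\Delta\Psi|^2d\mu\lesssim\iint(q^0)^C\lambda\,\Lambda\,(S\Psi)^2\,dp\,dq .
\]
\end{lemma}

\begin{proof}
Suppose that $2^{-i-2}<|p'-p|\le2^{-i-1}$ with $i\ge0$. The products of balls of radius $2^{-i}$ about $(p,q)$ and about $(p',q')$ both contain the product of balls of radius $2^{-i-1}$ about $(p,q)$. Averaging over an intermediate point in the last set gives
\[
|\Delta\Psi|^2\lesssim\osc_i\Psi(p,q)^2+\osc_i\Psi(p',q')^2 .
\]
By the symmetry of $\mu$, the two terms have comparable integrals against $\Lambda\,d\mu$ over these collisions. Apply Lemma \ref{tail} with $R=q^0$ to the first term, and sum over $i$.
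\end{proof}

Let $\chi=\exp(-\frac14\min(q^0,q'^0))$ and $\varepsilon=10^{-3}$.

\begin{lemma}\label{tri}
\textup{(i)} If $|m|+|\nabla_{p,q}m|\le e^{-q^0/4}$, then
\[
\int\chi^{-1}\big|\Delta\big(u(p)m(p,q)\big)\big|^2d\mu\lesssim|u|_D^2 .
\]
\textup{(ii)} Let $w$ satisfy \eqref{adm}, put $W=w(p^0+q^0)$, and let $|\phi|+|\nabla\phi|\lesssim J^{1/3}$. Then
\[
|\ang{\Gamma^\phi(u_1,u_2),w^2h}|\lesssim(\CI_1+\CI_2+\CI_3)^{1/2}|wh|_D,
\]
where
\begin{align*}
\CI_1&=\iint(p^0+q^0)^\kappa W^2|u_1(p)|^2|u_2(q)|^2dp\,dq,\\
\CI_2&=\mathbf 1_{\gamma>0}\,|wSu_1|_\nu^2\,|J^\varepsilon Su_2|_2^2,\\
\CI_3&=w(1)^2\iint\frac{e^{-\varepsilon|p-q|}}{|p-q|^{b-1}}(J^\varepsilon Su_1)(p)^2(J^\varepsilon Su_2)(q)^2dp\,dq .
\end{align*}
\end{lemma}

\begin{proof}
(i) By symmetry, the long collisions contribute at most
$4\int_{\rm long}e^{q^0/4}|um|^2d\mu$. Apply Lemma \ref{tail} with $R=q^0$, and then \eqref{lamint}. For the short collisions use Lemma \ref{short} with $\Lambda=e^{q^0/4}$, then \eqref{Sprod} and \eqref{lamint}.

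(ii) The factor $W$ is a collision invariant. So the integrand in \eqref{weak} equals
\[
W\Delta(u_1\otimes u_2)\cdot\Delta\big((wh)(p)\,m\big),\qquad m=\phi(q)\,w(p^0)/W .
\]
By \eqref{adm} we have $(W/w(p^0))^{\pm1}\le(1+q^0/M)^{C_0}$, so (i) applies to a multiple of $m$. By Cauchy-Schwarz, it remains to bound $\int\chi W^2|\Delta(u_1\otimes u_2)|^2d\mu$.

The long collisions contribute at most $4\int_{\rm long}\chi W^2|u_1\otimes u_2|^2d\mu$. Decompose according to the integer part of $\min(q^0,q'^0)$, which is at least $(p^0+q^0)/10-1$ when $g\le1$. Lemma \ref{tail} then gives
\[
\int_{\rm long}\chi\vm\sigma\,d\omega\lesssim(p^0+q^0)^\kappa+|p-q|^{1-b}e^{-(p^0+q^0)/50}.
\]
This yields $\CI_1+\CI_3$. For the short collisions use Lemma \ref{short} with $\Lambda=e^{-q^0/4}W^2$, and \eqref{Sprod}. Since $(p^0+q^0)^\kappa W^2\lesssim(q^0)^C(p^0)^\kappa w(p^0)^2$, the two terms of $\lambda$ yield $\CI_2$ and $\CI_3$.
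\end{proof}

\subsection{Momentum derivatives}

\begin{proof}[Proof of Theorem \ref{nonlin}]
By density we may take smooth, rapidly decaying functions. The form \eqref{weak} does not change when $u_1,u_2,h,\phi$ are all composed with one Lorentz transformation. Differentiate this identity along a boost, which Lemma \ref{tri} permits. The adjoint of $Z_i$ is $-Z_i-\hat p_i$, so we obtain the rule of \cite{CL} in the form
\[
(Z_i+\hat p_i)\Gamma^\phi(u_1,u_2)=\Gamma^\phi(Z_iu_1,u_2)+\Gamma^\phi(u_1,Z_iu_2)+\Gamma^{Z_i\phi}(u_1,u_2).
\]
The same rule, without the term $\hat p_i$, holds for $\Omega$. Hence $\CZ^A\Gamma(f,f)$ is a sum of terms
\[
c(\hat p)\,\Gamma^\phi(u_1,u_2),\qquad u_1=\CZ^{A_1}f_\pm,\quad u_2=\CZ^{A_2}f_\pm .
\]
Here the two signs are independent, $A_1$ and $A_2$ are disjoint subwords of $A$, and $\phi$ is $\sJ$ times a polynomial in $(q^0,q)$. Multiplication by $c(\hat p)$ is bounded on $D$. So for \eqref{NL1} it suffices to show, with $w=w_A$, that
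\[
\int_{\T^3}(\CI_1+\CI_2+\CI_3)\,dx\lesssim\nn f_N^2\nn f_{n,D}^2 .
\]
Put $i=\min(2,|A_2|)$, so that $|A_1|+i\le|A|$.

\emph{The term $\CI_1$.} By symmetry consider the region $q^0\le p^0$, where $W\approx w_A(p^0)$. We use the product rule $H^i\cdot H^{2-i}\subset L^2$ on $\T^3$. It adds at most $i$ spatial derivatives to $A_1$, and at most $2-i$ to $A_2$. The resulting words satisfy $|A_1'|\le|A|$ and $|A_2'|\le N$. Now $\vartheta_A\lesssim\vartheta_{A_1}\vartheta_{A_2}$, the function $\vartheta_{A_2}$ is nonincreasing, and $\ell\ge0$. Therefore
\[
w_{A,n}(p^0)\lesssim w_{A_1',n}(p^0)\,w_{A_2',N}(q^0).
\]
Thus $u_1$ is controlled by $\nn f_{n,D}$ and $u_2$ by $\nn f_N$.

\emph{The term $\CI_2$.} Here $\gamma>0$. The factor $J^\varepsilon$ makes the weights on $u_2$ irrelevant. If $|A_2|<N$, we use the same product rule and bound $S$ on $u_2$ by one momentum derivative. The total order on $u_2$ is then at most $\max(3,|A_2|+1)\le N$. If $|A_2|=N$, then $n=N$, $u_1=f_\pm$ and $w_A\lesssim\varpi^\ell$. In this case we control $u_2$ by $\nn f_{N,D}$. For $u_1$, the last inequality in \eqref{tau} and $N\ge4$ give
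\begin{equation}\label{low}
\sup_x|\varpi^\ell Sf|_\nu\lesssim\sum_{|\alpha|\le2,\ |\beta|\le1}\|\varpi^{\ell+\kappa/2}\partial^\alpha_\beta f\|\lesssim\nn f_N .
\end{equation}

\emph{The term $\CI_3$.} By symmetry assume $|A_2|\le|A_1|$, so that $|A_2|\le N-2$. The kernel in $\CI_3$ is an integrable function of $p-q$. Hence
\[
\int\CI_3\,dx\lesssim\|S(J^\varepsilon u_1)\|_{L^{r_1}_{x,p}}^2\|S(J^\varepsilon u_2)\|_{L^{r_2}_{x,p}}^2,
\]
where we choose $(r_1,r_2)=(2,\infty),(3,6),(6,3)$ for $i=0,1,2$. The function $Su$ is the norm of a Hilbert space valued function which depends linearly on $u$, and this linear map commutes with derivatives. Since $\gamma/2<1$, the Sobolev inequalities in six dimensions give
\[
\|Su\|_{L^{r_1}_{x,p}}\lesssim\sum_{|\alpha|+|\beta|\le i}\|S\partial^\alpha_\beta u\|,\qquad
\|Su\|_{L^{r_2}_{x,p}}\lesssim\|u\|_{H^{4-i}_{x,p}} .
\]
We have $|A_1|+i\le n$ and $|A_2|+4-i\le N$. This proves \eqref{NL1}.

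For \eqref{NL2}, the Leibniz rule expresses $[\CZ^A,L]f$ as a sum of terms $c(\hat p)\Gamma^\phi(u,\psi)$ and $c(\hat p)\Gamma^\phi(\psi,u)$. Here $\psi$ has the same form as $\phi$, and $u=\CZ^{A'}f_\pm$ for a subword with $d(A')<d(A)$. In both cases $\CI_1+\CI_2+\CI_3\lesssim|w_Au|_D^2\lesssim|w_{A'}u|_D^2$.

For \eqref{NL3}, apply Lemma \ref{tri} with $w=1$. Splitting $\CI_1$ according to the larger energy gives $\CI_1\lesssim|f|_2^2|u|_\nu^2+|f|_\nu^2|u|_2^2$, and we use $H^2(\T^3)\subset L^\infty$ on $f$. For $\CI_2$ we use \eqref{low}. For $\CI_3$ we use $\|J^\varepsilon Sf\|_{L^\infty_{x,p}}\lesssim\nn f_N$.
\end{proof}

\section{The linear estimates}\label{s:lin}

For $a,a'\in\{+,-\}$ put $\{f\}_{aa'}=f_a\otimes\sJ+\sJ\otimes f_{a'}$. The symmetries of $\mu$ give
\begin{equation}\label{Lform}
\ang{Lf,h}=\frac14\sum_{a,a'}\int\Delta\{f\}_{aa'}\,\Delta\{h\}_{aa'}\,d\mu .
\end{equation}
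This form is bounded on $D$, by Lemma \ref{tri}(i). Let $\PP$ be the orthogonal projection in $L^2_p$ onto the pairs
\begin{equation}\label{null}
f_\pm=(\ma_\pm+\mb\cdot p+\mc\,p^0)\sJ .
\end{equation}

\begin{proposition}\label{coer}
We have $\ang{Lf,f}\gtrsim|\IP f|_D^2$.
\end{proposition}

We prepare the proof with two lemmas about a real scalar function $f$. Given a kernel $0\le\sigma_i\le\sigma$ with collision measure $\mu_i$, set
\[
\mathcal N_i=\int|\Delta(f\otimes\sJ)|^2d\mu_i,\qquad
\mathcal X_i=\int\Delta(f\otimes\sJ)\,\Delta(\sJ\otimes f)\,d\mu_i .
\]
Then
\[
\mathcal L(f):=\frac12\int|\Delta(f\otimes\sJ+\sJ\otimes f)|^2d\mu\ \ge\ \mathcal N_i+\mathcal X_i .
\]
We write $f,f_*,f',f_*'$ for the values at $p,q,p',q'$, and $y=p'^0-p^0=q^0-q'^0$.

\subsection{Large momenta}

\begin{lemma}\label{large}
For some $R$ we have $|f|_\nu^2\lesssim\mathcal L(f)+|\mathbf 1_{|p|\le R}f|_2^2$.
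\end{lemma}

\begin{proof}
Let $\sigma_1$ be the restriction of $\sigma$ to $\{g\ge g_0,\ \bar g\ge c_0,\ \cos\frac\theta2\ge c_0\}$. Then $\int\sigma_1d\omega\approx g^{2\kappa}\mathbf 1_{g\ge g_0}$. Expanding $\mathcal X_1$ and using the symmetries of $\mu_1$, we find
\[
|\mathcal X_1|\le2\int f^2\sqrt{J_*}\,\big(\sJ+\sqrt{J'}\big)\,d\mu_1 .
\]
On the support, $4p'^0q^0\ge4+g^2\cos^2\frac\theta2\ge c_0^2s\ge c_0^2p^0/q^0$. So $\sqrt{J'}\lesssim(q^0)^2/p^0$, and
\begin{equation}\label{X1}
|\mathcal X_1|\lesssim\int(p^0)^{\kappa-1}f^2dp .
\end{equation}

For $\mathcal N_1$ we use $e^{\delta p^0}$ as a Lyapunov function, with $0<\delta\le1/8$. All real numbers $z,z'$ satisfy $(z'-z)^2\ge z^2(1-e^{\delta y})+z'^2(1-e^{-\delta y})$. Hence
\[
\mathcal N_1\ge2\int\zeta f^2dp,\qquad \zeta(p)=\iint\vm\sigma_1J(q)(1-e^{\delta y})\,d\omega\,dq .
\]
Since $y\le q^0$, we have $|\zeta|\lesssim(p^0)^\kappa$.

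The time component of \eqref{geom} is positive for every $\theta$ and for both signs of $e^\mu$. This forces $g|e^0|\le2\sqrt{p^0q^0}$, where $e^0$ is the time component of $e^\mu$. Using $\cosh z\le\exp(z^2/2)$, we see that the mean of $e^{\delta y}$ over $\pm e^\mu$ is at most
\[
\exp\Big(-\delta\sin^2\tfrac\theta2\,\big(p^0-q^0-2\delta p^0q^0\big)\Big).
\]
If $p^0\ge1/\delta$ and $q^0\le1/(4\delta)$, this is at most $\exp(-\frac\delta4p^0\sin^2\frac\theta2)$. So all such $q$ contribute nonnegatively to $\zeta$.

For $q^0\le2$ we have $p^0\sin^2\frac\theta2=p^0\bar g^2/g^2\ge c_0^2/8$. When $p^0$ is large we also have $\vm\approx1$ and $g^2\approx p^0$ there. Thus $\{q^0\le2\}$ contributes at least $c\delta(p^0)^\kappa$. The region $q^0>1/(4\delta)$ contributes at least $-Ce^{-c/\delta}(p^0)^\kappa$, since $J(q)e^{\delta y}\le e^{-7q^0/8}$. These constants do not depend on $\delta$. Fixing $\delta$ small, we get $\zeta\gtrsim(p^0)^\kappa$ for large $p^0$. Together with \eqref{X1}, this proves the lemma.
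\end{proof}

\subsection{Small momentum transfers}
We need a Carleman representation; compare \cite{JS}. Fix $p\ne p'$. The condition that $q$ and $q'$ both lie on the mass shell says that
\[
q^\mu=\tfrac12(p'^\mu-p^\mu)+\tfrac12\sqrt{\bar g^2+4}\;v^\mu,
\]
where $v^\mu$ lies in the hyperbolic plane $\Pi$ of points of the mass shell orthogonal to $p'^\mu-p^\mu$. Evaluating the delta function in a frame where $p'^0=p^0$ gives
\begin{equation}\label{Carl}
d\mu=\frac{\sqrt{\bar g^2+4}}{2\bar g}\,s\sigma\,dv\,\frac{dp\,dp'}{p^0p'^0},
\end{equation}
with $dv$ the hyperbolic area on $\Pi$. Note that $g(q,v)\le\bar g$. So the set of $v\in\Pi$ with $g(p,q)\le R$ lies in a hyperbolic ball of radius $C(R)$ about $p$, and its area is bounded in terms of $R$.

\begin{lemma}\label{small}
If $\gamma>0$, then $|f|_D^2\lesssim\mathcal L(f)+|f|_\nu^2$.
\end{lemma}

\begin{proof}
By (H3) we may take
\[
s\sigma_2=\Xi(g^2)\,\bar g^{-2-\gamma}\mathbf 1_{\bar g\le c_0},
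\]
where $\Xi\ge0$ is smooth, vanishes for $g\le g_0$, and equals $cg^{2\kappa+4}$ for $g\ge2g_0$. By \eqref{elem}, on the support of $\sigma_2$ we have
\begin{equation}\label{ysmall}
|y|\le3\bar g\min(p^0,q^0)\le\tfrac14\min(p^0,q^0).
\end{equation}
Moreover $\int\bar g^2\sigma_2\,d\omega\lesssim g^{2\kappa}\mathbf 1_{g\ge g_0}$. Hence, by symmetry,
\begin{equation}\label{mom2}
\int\bar g^2\big(e^{-q^0/4}f^2+e^{-p^0/4}f_*^2\big)\,d\mu_2\lesssim|f|_\nu^2 .
\end{equation}

\emph{The cross term.} Put $F=\sJ f$ and $h=f/\sJ$. The integrand of $\mathcal X_2$ is the product of
\[
J'(h'-h)=F'-F-F(e^{-y}-1)\quad\text{and}\quad J_*'(h_*'-h_*)=F_*'-F_*-F_*(e^y-1).
\]
Multiplying out and exchanging the two particles, we obtain
\begin{align*}
\mathcal X_2={}&\int(F'-F)(F_*'-F_*)\,d\mu_2+2\int f_*\sJ(e^{-y}-1)\,\Delta(f\otimes\sJ)\,d\mu_2\\
&+\int FF_*(e^y+e^{-y}-2)\,d\mu_2 .
\end{align*}
By \eqref{ysmall} and \eqref{mom2}, the last two terms are $O(|f|_\nu\mathcal N_2^{1/2}+|f|_\nu^2)$.

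For the first term we use a relativistic form of the cancellation lemma of \cite{ADVW}. That term is the limit as $r\to0$ of $2\int_{\bar g>r}F_*(F-F')\,d\mu_2$. Fix $q$, and use the variables $z=g^2$ and $\bar z=\bar g^2$. In polar coordinates about $q$, the measure $dp/p^0$ has radial density $\pi g\sqrt s\,dz$. The measure $d\omega$ has density $4\pi\,d\bar z/z$. So $\mu_2$ has density $2\pi^2s\sigma_2\,dz\,d\bar z\,dq/q^0$ in these variables.

Given $q,z,\bar z$, invariance under the stabilizer of $q$ shows that $p$ and $p'$ are uniformly distributed on the spheres $g(\cdot,q)^2=z$ and $g(\cdot,q)^2=z-\bar z$. Let $F_q(z)$ be the mean of $F$ over the first sphere. After a shift in $z$, the truncated integral equals
\[
4\pi^2\int\frac{dq}{q^0}F(q)\int_0^\infty dz\,F_q(z)\int_{r^2}^{c_0^2}\frac{\Xi(z)-\Xi(z+\bar z)}{\bar z^{1+\gamma/2}}\,d\bar z .
\]
Because $\gamma<2$, the inner integral is $O(z^{\kappa+1}\mathbf 1_{z\ge1})$ uniformly in $r$. The whole expression is then bounded by $C\iint(p^0q^0)^C|F(p)F(q)|\,dp\,dq\lesssim|f|_\nu^2$. We conclude that
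\[
\mathcal N_2\lesssim\mathcal L(f)+|f|_\nu^2.
\]

\emph{The main term.} Write $\Delta(f\otimes\sJ)=(f'-f)\sqrt{J_*}+f'(\sqrt{J_*'}-\sqrt{J_*})$. By symmetry, \eqref{ysmall} and \eqref{mom2},
\[
\int J_*(f'-f)^2d\mu_2\lesssim\mathcal N_2+|f|_\nu^2 .
\]
Call a pair $(p,p')$ \emph{good} if $|p'-p|\le c_0$ and $|y|\le\frac12|p'-p|$. For a good pair, $\bar g\approx|p'-p|$. Also $\Pi$ contains the point with velocity $y(p'-p)/|p'-p|^2$, whose speed is at most $1/2$. Take a disc in $\Pi$ of large fixed radius about this point. By the remark after \eqref{Carl}, a part of it of area at least one has $g\ge2g_0$. On that part $J(q)\approx1$ and $g^2\approx p^0$. So \eqref{Carl} gives
\begin{equation}\label{good}
\iint_{\rm good}(p^0)^\kappa\frac{(f'-f)^2}{|p'-p|^{3+\gamma}}\,dp\,dp'\lesssim\int J_*(f'-f)^2d\mu_2 .
\end{equation}

Now let $(p,p')$ be any pair with $r=|p'-p|\le c_0/100$. Choose a unit vector $\mn\perp p$, and let $|z-p-10r\mn|\le r$. Both $|z-p|$ and $|z-p'|$ lie in $[8r,12r]$. By Taylor's formula $|z^0-p^0|\le r+\frac12(11r)^2\le2r$, and so $|z^0-p'^0|\le3r$. Thus $(p,z)$ and $(p',z)$ are good. Averaging over $z$,
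\[
(f'-f)^2\lesssim r^{-3}\sum_{\tilde p\in\{p,p'\}}\int_{\{(\tilde p,z)\text{ good},\ 8r\le|z-\tilde p|\le12r\}}(f(z)-f(\tilde p))^2dz .
\]
Multiply by $(p^0)^\kappa r^{-3-\gamma}$ and integrate, first in whichever of $p,p'$ is not $\tilde p$. This extends \eqref{good} to all pairs with $|p'-p|\le c_0/100$. The extended integral, together with $|f|_\nu^2$, controls $|Sf|_\nu^2\approx|f|_D^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coer}]
We first identify the null space. Suppose that $\ang{Lf,f}=0$, and put $h_\pm=f_\pm/\sJ$. For fixed total four-momentum, $\Psi=h_a(p)+h_{a'}(q)$ is a function on a sphere. For almost every such sphere,
\[
\iint\min(\sigma,1)|\Psi(\omega)-\Psi(\omega')|^2d\omega\,d\omega'=0 .
\]
Expand $\Psi$ in spherical harmonics. The Legendre polynomials of positive degree are less than one on $(-1,1)$, so the Funk-Hecke formula and (H2) show that $\Psi$ is constant. Thus $h_a(p)+h_{a'}(q)$ depends only on $p^\mu+q^\mu$.

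This property survives mollification over the Lorentz group, so we may assume that $h_\pm$ are smooth. Then $\nabla h_a(p)-\nabla h_a(q)$ is parallel to $\hat p-\hat q$. The factor of proportionality is the same on the three sides of any triangle of velocities, so it is constant. Hence $h_a$ is affine in $(p^0,p)$. Also $h_+-h_-$ takes equal values at $p$ and $p'$, so it is constant. The null space is therefore \eqref{null}.

Suppose now that the proposition fails. Then there are $f^i$ with $\PP f^i=0$, $|f^i|_D=1$ and $\ang{Lf^i,f^i}\to0$. Any weak limit lies in the null space and is annihilated by $\PP$, so $f^i\rightharpoonup0$ in $D$. By \eqref{Lform}, $\mathcal L(f^i_\pm)\to0$.

Let $\sigma_3$ be the restriction of $\min(\sigma,1)$ to $\{g\le R,\ g\sin\frac\theta2\ge1/R,\ g\cos\frac\theta2\ge1/R\}$, with $R$ so large that $\mu_3\ne0$. On its support the four energies are comparable. For scalar $f$,
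\[
\tfrac12(\mathcal N_3+\mathcal X_3)=\int\nu_3f^2dp+\int\Big(ff_*\sqrt{JJ_*}-ff'\sqrt{J_*J_*'}-ff_*'\sqrt{J_*J'}\Big)d\mu_3 ,
\]
where $\nu_3(p)=\iint\vm\sigma_3J(q)\,d\omega\,dq$. By Lorentz invariance, $p^0\iint\vm\sigma_3\,d\omega\,dq$ is a positive constant. So $\nu_3$ is bounded below on compact sets.

The three bilinear terms have bounded kernels which decay exponentially in both variables. This is clear for the first term. It follows from \eqref{Carl} for the second, and from \eqref{Carl} with $p'$ and $q'$ exchanged for the third. So these terms are compact on $D$, and they tend to zero along $f^i_\pm$. Hence $f^i\to0$ in $L^2_{\rm loc}$. Lemmas \ref{large} and \ref{small} now give $|f^i|_D\to0$, a contradiction.
\end{proof}

\subsection{Weights and transport}

\begin{lemma}\label{wcoer}
If $M$ is large in terms of $C_0$ and $\sigma$, then every $w$ satisfying \eqref{adm} obeys
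\[
\ang{Lf,w^2f}\ge c|wf|_D^2-C|\PP(wf)|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $u=wf$ and $W=w(p^0+q^0)$. The integrand in \eqref{Lform} equals
\[
\Delta(W\{f\}_{aa'})\,\Delta(W^{-1}\{w^2f\}_{aa'}).
\]
Each of the two arguments differs from $\{u\}_{aa'}$ by $u_a(p)m(p,q)+u_{a'}(q)m(q,p)$, where
\[
m=\big((W/w(p^0))^{\pm1}-1\big)\sqrt{J(q)},\qquad |m|+|\nabla m|\le C(C_0)M^{-1}e^{-q^0/4}.
\]
Lemma \ref{tri}(i) gives $|\ang{Lf,w^2f}-\ang{Lu,u}|\le CM^{-1}|u|_D^2$, with $C$ independent of $M$. Now apply Proposition \ref{coer} to $u$.
\end{proof}

We fix $M$ accordingly. The energy identities below are justified by the following standard fact.

\begin{lemma}\label{fried}
Let $X$ be a bounded vector field which is divergence free and uniformly Lipschitz in $(x,p)$. Suppose that $u\in L^\infty_tL^2\cap L^2_tL^2_xD$ and
\[
\partial_tu+X\cdot\nabla_{x,p}u=G\in L^2_t(L^2+L^2_xD^*).
\]
Then $u\in C_tL^2$ and $\frac12\frac d{dt}\|u\|^2=(G,u)$. For $v=\max(-u,0)$ we have $\frac12\frac d{dt}\|v\|^2=-(G,v)$.
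\end{lemma}

\begin{proof}
Mollify in $(x,p)$. The commutator with $X\cdot\nabla$ tends to zero in $L^2$ by Friedrichs' lemma. The mollifiers converge strongly on $D$ and $D^*$, which are polynomially weighted Sobolev spaces. The energy identity for differences shows that the mollified functions are Cauchy in $C_tL^2$, and we can pass to the limit. For the last claim note that $Sv\le Su$. So the negative parts of the mollified functions are bounded in $L^2_tL^2_xD$, and they converge weakly there.
\end{proof}

Put $\Upsilon=0$ if $\kappa\ge0$, and
\[
\Upsilon(t)=(1+t)^{-11/10}+\|U(t)\|_{W^{1,\infty}}\sup_p\tau^{-2}\qquad\text{if }\kappa<0 .
\]

\begin{lemma}\label{lorentz}
For $|A|\le n\le N$, after the principal part is integrated by parts,
\[
|(w_A^2\CZ^A\CV_Uf,\CZ^Af)|\lesssim\|U\|_{H^N}\nn f_{n,D}^2+\Upsilon\nn f_n^2 .
\]
If $d(A)=0$, the same bound holds with $w_A$ replaced by $1$.
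\end{lemma}

\begin{proof}
The term $\CV_U\CZ^Af$ contributes $O(\|U\|_{L^\infty}\nn f_n^2)$. Write $\partial_{p_i}=Z_i/p^0$ and use \eqref{comm}. Then $[\CZ^A,\CV_U]f$ is a sum of terms of two kinds:
\[
\partial^{\alpha_1}U\,\frac{c(\hat p)}{p^0}\,\CZ^{A'}f\quad(|I'|\le|I|+1),\qquad
\partial^{\alpha_1}U\,c(\hat p)\,\CZ^{A'}f\quad(|I'|\le|I|).
\]
In both, $j'\le j$ and $|A'|\le|A|-\max(|\alpha_1|-1,0)$. In both, $w_A$ times the coefficient is at most
\[
C|\partial^{\alpha_1}U|\,\tau^{-2}\varpi^{-K(|A|-|A'|)}w_{A'} .
\]
This bound persists when spatial derivatives are added to $A'$.

The terms with $|\alpha_1|\le1$ contribute $O(\|U\|_{W^{1,\infty}}\sup\tau^{-2}\nn f_n^2)$. This is acceptable also for $\kappa\ge0$, since then $\tau=1$ and $\nn f_n\lesssim\nn f_{n,D}$.

If $|\alpha_1|\ge2$, use $H^{2-i}\cdot H^i\subset L^2$ with $i=\max(|\alpha_1|+2-N,0)$. The field is then measured in $H^N$. Since $N\ge4$, the word acting on $f$ still has length at most $|A|-1$. So we gain the factor $\tau^{-2}\varpi^{-K}\le\varpi^\kappa$, and these terms are $O(\|U\|_{H^N}\nn f_{n,D}^2)$.

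The last claim follows from the same bounds, because $w_A\ge1$ when $d(A)=0$.
\end{proof}

\begin{proposition}\label{weighted}
One can fix $\eta$ so that the following holds. Let $U$ be small in $C_tH^N$, and let $f\in\mathbb X$ solve
\begin{equation}\label{lineq}
\partial_tf+(\CT+\CV_U+L)f=G,
\end{equation}
where $w_{A,N}\CZ^AG\in L^2_tL^2_xD^*$ for $|A|\le N$. Then, for $0\le n\le N$,
\[
\frac12\frac d{dt}\nn f_n^2+c\nn f_{n,D}^2\le C\|J^{1/4}f\|_{H^n_xL^2_p}^2+C\Upsilon\nn f_n^2+(\!(G,f)\!)_n .
\]
\end{proposition}

\begin{proof}
Apply $\CZ^A$, test with $\eta^{d(A)}w_A^2\CZ^Af$, and sum over $A$. The term with $\partial_tw_A$ has a good sign. The operator $\CT$ is skew and commutes with $w_A$. Lemma \ref{lorentz} handles $\CV_U$. Lemma \ref{wcoer} gives the dissipation, and integration by parts in $p$ shows that $|\PP(w_A\CZ^Af)|_2\lesssim|J^{1/4}\partial^\alpha f|_2$.

It remains to treat the commutators with $\CT$ and $L$. The operator $[\CZ^A,\hat p\cdot\nabla_x]$ is a sum of terms $c(\hat p)\CZ^{A'}$ with
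\[
|A'|\le|A|,\qquad |I'|+j'<|I|+j,\qquad d(A')<d(A).
\]
The operator $[\CZ^A,(p^0)^{-1}\Omega]$ is the sum of $(p^0)^{-1}[\CZ^A,\Omega]$ and of terms $(p^0)^{-1}c(\hat p)\CZ^{A'}$ with $A'=(\alpha,I',j+1)$ and $|I'|<|I|$. These words also have $d(A')<d(A)$. By \eqref{comm}, the map $\CZ^A\mapsto[\CZ^A,\Omega]$ acts on the tuples $I$ of a given length by an antisymmetric matrix. So its contribution cancels in the sum over $I$.

In every remaining term, $w_A$ times the coefficient is at most $C(\tau/\varpi)w_{A'}$. Since $d(A')<d(A)$, all real numbers $z,z'$ satisfy
\[
\eta^{d(A)}zz'\le\sqrt\eta\,\big(\eta^{d(A)}z^2+\eta^{d(A')}z'^2\big).
\]
By \eqref{tau} and \eqref{NL2}, the commutators with $\CT$ and $L$ therefore contribute at most $C\sqrt\eta\,(\nn f_{n,D}^2+\Upsilon\nn f_n^2)$, with $C$ independent of $\eta$. We choose $\eta$ small, and then require $\|U\|_{H^N}$ to be small.
\end{proof}

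\section{Global solutions and sharp decay}\label{s:global}

\subsection{Local solutions}

\begin{theorem}\label{local}
There are $\delta_1,C_1>0$ and a positive nonincreasing function $T(t_0)$ with the following property. Admissible data at time $t_0\ge0$ with $\CH_N(t_0)\le\delta_1$ give rise to a unique solution on $[t_0,t_0+T(t_0)]$, and on this interval
\[
\sup\CH_N+\int\nn f_{N,D}^2\,dt\le C_1\CH_N(t_0).
\]
Admissibility and the inequalities $F_\pm\ge0$ are propagated.
\end{theorem}

\begin{proof}
\emph{The linear problem.} We first solve \eqref{lineq} in $\mathbb X$ on a bounded time interval. Let $\mathsf H=-\nabla_{x,p}\cdot\nabla_{x,p}+\ang p^{2r}$, with form domain $V$. Since $\gamma<2$, interpolation gives $V\subset L^2_xD$ for a large integer $r$. The commutator of $\mathsf H$ with $w_A\CZ^A$ is a sum of operators $w_{A'}\CZ^{A'}$, $|A'|\le N$, preceded by $O(\ang p^{2r-1})$ or by $O(1)\nabla_p$. So, with constants depending on the interval,
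\[
(\!(\mathsf Hf,f)\!)_N\ge c\sum_{|A|\le N}\|w_A\CZ^Af\|_V^2-C\nn f_N^2 .
\]
Consider the equation
\[
\partial_tf+\delta\mathsf Hf+\varsigma(\CT+\CV_U+L)f=G,\qquad 0<\delta\le1,\quad0\le\varsigma\le1 .
\]
For fixed $\delta$, the proof of Proposition \ref{weighted} bounds the functions $w_A\CZ^Af$ in $C_tL^2\cap L^2_tV$, uniformly in $\varsigma$. The bound involves only the data and the norms of $w_A\CZ^AG$ in $L^2_tV^*$. For $\varsigma=0$ we solve the equation by density and expansion in the eigenfunctions of $\mathsf H$, which are Schwartz functions. The method of continuity then solves it for $\varsigma=1$. The bounds in $L^\infty_tL^2\cap L^2_tL^2_xD$ are uniform in $\delta$, so a weak limit as $\delta\to0$ solves \eqref{lineq}. By Lemma \ref{fried} it lies in $\mathbb X$ and is unique.

\emph{Iteration.} Start from $[f^0,U^0]=0$. Let $f^{i+1}$ solve \eqref{lineq} with $U=U^i$ and $G=\me^i+\Gamma(f^i,f^i)$, where $\me^i$ is formed from $E^i$. Let $U^{i+1}$ solve the two evolution equations in \eqref{Max} with the current of $f^i$. Denote by $\mathcal S_i$ the left side of the asserted bound for the $i$-th iterate. Proposition \ref{weighted} and \eqref{NL1} give
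\[
\mathcal S_{i+1}\le C\big(\CH_N(t_0)+T\mathcal S_i+\mathcal S_i^2\big)
\]
when $\mathcal S_i$ is small and $T\le T(t_0)$. Here $C$ does not depend on $t_0$. Hence $\mathcal S_i\le2C\CH_N(t_0)$ for all $i$, if $\delta_1$ and $T$ are small.

We estimate differences without weights or derivatives. We use Proposition \ref{coer}, the bound \eqref{NL3}, and $\|\CV_{U'}f\|\le C(t_0)\|U'\|\nn f_N$. They show that, for small $\delta_1$ and $T$, the iteration contracts in the norm whose square is
\[
\sup_t\big(\|f\|^2+\|U\|^2\big)+\int\|f\|_D^2dt .
\]
The limit inherits the high order bounds, and it lies in $\mathbb X$ by Lemma \ref{fried}. The same difference estimate gives uniqueness. Testing \eqref{pert} with the functions \eqref{null} gives the local conservation laws, and these propagate admissibility.

\emph{Positivity.} The pair $u_\pm=\sJ+f_\pm$ solves $\partial_tu+(\CT+\CV_U)u=\Gamma(u,u)$. Let $v=\max(-u,0)$ componentwise. The function $v/\sJ$ is obtained from $f/\sJ$ by a $1$-Lipschitz map which fixes $0$. So $Sv\lesssim Sf$. The functions $u_\pm+v_\pm$ and $v_\pm$ are nonnegative and their product is zero. Hence \eqref{weak} gives $(\Gamma(u+v,u+v),v)\ge0$, that is,
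\[
-(\Gamma(u,u),v)\le-(Lv,v)+\big(\Gamma(f,v)+\Gamma(v,f+v),v\big).
\]
Lemma \ref{fried}, Proposition \ref{coer} and \eqref{NL3} now yield $\frac d{dt}\|v\|^2\lesssim(1+\nn f_{N,D}^2)\|v\|^2$. So $v$ vanishes if it does initially.
\end{proof}

\subsection{The hydrodynamic part and the fields}
From now on $[f,U]$ is a solution with admissible data and small $\CH_N$. A subscript $k\in\mathbb Z^3$ denotes a Fourier coefficient in $x$. Let $Y\subset D$ be the space with norm $|J^{-1/4}h|_{H^1}$. Put
\begin{gather*}
\mathsf G=\Gamma(f,f)-\CV_Uf,\\
\CH_n^0=\|f\|_{H^n_xL^2_p}^2+\|U\|_{H^n}^2,\qquad \CD_n^0=\|f\|_{H^n_xD}^2+\|U\|_{H^{n-1}}^2 .
\end{gather*}
Using \eqref{NL1} for $\Gamma$, and moving $\nabla_p$ onto the test function for $\CV_U$, we obtain
\begin{equation}\label{Gest}
\|\mathsf G\|_{H^n_xY^*}^2\lesssim\CH_N\CD_n .
\end{equation}

\begin{proposition}\label{macro}
For $0\le n\le N$ there is a functional $\mathcal K_n$ with $|\mathcal K_n|\lesssim\CH_n^0$ and
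\[
\frac d{dt}\mathcal K_n+c\CD_n^0\lesssim\|\IP f\|_{H^n_xD}^2+\CH_N\CD_n .
\]
\end{proposition}

\begin{proof}
We use the macroscopic equations of \cite{SG04,GS} one frequency at a time, in the manner of \cite{DS}. Fix $k$ and let $r=|\IP f_k|_D+|\mathsf G_k|_{Y^*}$. The fourteen functions $1$, $p_i$, $p^0$, $\hat p_i$, $p_i\hat p_l$ ($i\le l$) are linearly independent. Write the orthogonal projection of $f_{k,\pm}$ onto their span times $\sJ$ as
\[
(\ma_\pm+\mb_\pm\cdot p+\mc_\pm p^0+\mm_\pm\cdot\hat p+\mathsf M_\pm p\cdot\hat p)\sJ,
\]
with $\mathsf M_\pm$ symmetric. Then $\mm_\pm$ and $\mathsf M_\pm$ are $O(r)$, and the other coefficients agree with those of $\PP f_k$ up to $O(r)$. Set $\mb=\mb_+$, $\mc=\mc_+$ and $\mathsf M=\mathsf M_+$. Let $\odot$ denote the symmetrized tensor product. Projecting \eqref{pert}, we find that each of
\begin{equation}\label{macroeq}
\begin{gathered}
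\partial_t\ma_\pm,\qquad\partial_t\mc,\qquad\partial_t\mb+ik\mc,\qquad\partial_t\mathsf M+ik\odot\mb,\\
\partial_t\mm_\pm+ik\ma_\pm\mp(E_k+\mb\times\bar B)
\end{gathered}
\end{equation}
is $O(\ang kr)$. Also $\mathcal J_k=O(r)$ and $ik\cdot E_k=(\ma_+-\ma_-)\int J\,dp+O(r)$.

\emph{The case $k\ne0$.} Put $\mn=k/|k|$, $\mathsf E=E_k/|k|$ and $\mathsf B=B_k/|k|$. Let $z$ be the Euclidean norm of $(\ma_\pm,\mb,\mc,\mathsf E,\mathsf B)$, and let a prime denote $|k|^{-1}\partial_t$. With Hermitian products, \eqref{macroeq} and \eqref{Max} give
\begin{align*}
\re\ang{\mathsf M,i\mn\odot\mb}'&\le-\tfrac12|\mb|^2+Cr(z+r),\\
\re\ang{\mb,i\mn\mc}'&\le-|\mc|^2+Crz,\\
\textstyle\sum_\pm\re\ang{\mm_\pm,i\mn\ma_\pm\mp\mathsf E}'&\le-\textstyle\sum_\pm|i\mn\ma_\pm\mp\mathsf E|^2+C(r+|\mb|)z+Cr^2,\\
-\re\ang{\mathsf E,i\mn\times\mathsf B}'&\le-|\mathsf B|^2+|\mathsf E|^2+Crz .
\end{align*}
By Gauss' law,
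\[
\textstyle\sum_\pm|i\mn\ma_\pm\mp\mathsf E|^2\ge|\ma_+|^2+|\ma_-|^2+2|\mathsf E|^2-Crz.
\]
Add the four inequalities, with a large factor on the first. This produces a quadratic form $\mathcal K^{(k)}=O(|f_k|_2^2+|U_k|^2)$ with $\frac d{dt}\mathcal K^{(k)}+cz^2\lesssim r^2$.

\emph{The case $k=0$.} The mean of $B-\bar B$ is zero, and $E_0$ is the mean of $E$. Let $r_0=r+\|U\|^2$. Since $\int J\int(p^0)^2J>(\int p^0J)^2$, the laws \eqref{cons} give
\[
|\ma_\pm|+|\mc|+|\mb+c_1E_0\times\bar B|\lesssim r_0
\]
for a constant $c_1>0$. Consequently
\[
(E_0+\mb\times\bar B)\cdot E_0=|E_0|^2+c_1|E_0\times\bar B|^2+O(r_0|E_0|).
\]
The magnetic term has the good sign, whatever its size. By \eqref{macroeq} and $\partial_tE_0=O(r)$, the form $\mathcal K^{(0)}=-\mm_+\cdot E_0$ satisfies
\[
\tfrac d{dt}\mathcal K^{(0)}+c\,|(\ma_\pm,\mb,\mc,E_0)|^2\lesssim r_0^2 .
\]

Finally set $\mathcal K_n=\sum_k\ang k^{2n}\mathcal K^{(k)}$. The proposition follows from \eqref{Gest} and from $\|U\|^4\lesssim\|U\|_{H^1}^2\|U\|_{H^{-1}}^2\lesssim\CH_N\CD_n$.
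\end{proof}

The next lemma is the normal form. Put
\[
h_k=|U_k|+|J^{1/4}f_k|_2,\qquad d_k=\ang k^{-1}|U_k|+|f_k|_D+|\mathsf G_k|_{Y^*}.
\]
Then $h_k\lesssim\ang kd_k$. By \eqref{Gest},
\begin{equation}\label{hd}
\sum_k\ang k^{2n}h_k^2\lesssim\CH_n^0,\qquad\sum_k\ang k^{2n}d_k^2\lesssim\CD_n^0+\CH_N\CD_n .
\end{equation}

\begin{lemma}\label{normal}
Let $w=1$ or $w=\varpi^\ell$. There are functions $\mathcal M_k(t)$ with
\[
|\mathcal M_k|\lesssim\frac{h_k^2}{\ang k},\qquad
\Big|\re\ang{w^2\me_k,f_k}-\frac d{dt}\mathcal M_k\Big|\lesssim\frac{h_kd_k}{\ang k}.
\]
\end{lemma}

\begin{proof}
Set $\psi_0=0$ and $\mathsf r_0=-\me_0$. For $k\ne0$ set
\begin{align*}
\psi_k&=-i\,\frac{\hat p\cdot(k\times B_k)-(\hat p\cdot k)(\hat p\cdot E_k)}{|k|^2-(\hat p\cdot k)^2}\sJ\,[1,-1],\\
\mathsf r_k&=i\,\frac{(\hat p\cdot k)(\varrho_k-\hat p\cdot\mathcal J_k)}{|k|^2-(\hat p\cdot k)^2}\sJ\,[1,-1].
\end{align*}
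Maxwell's equations give
\[
(\partial_t+i\hat p\cdot k)\big(k\times B_k-(\hat p\cdot k)E_k\big)
=i\big(|k|^2-(\hat p\cdot k)^2\big)E_k-k\varrho_k+(\hat p\cdot k)\mathcal J_k .
\]
Therefore $(\partial_t+i\hat p\cdot k)\psi_k=\me_k+\mathsf r_k$. The denominators are at least $|k|^2/(p^0)^2$, so
\[
|w^2\psi_k|_Y+|w^2\mathsf r_k|_Y\lesssim h_k/\ang k .
\]
By \eqref{pert}, $(\partial_t+i\hat p\cdot k)f_k=\me_k+R_k$ with $|R_k|_{Y^*}\lesssim d_k$. Take $\mathcal M_k=\re\ang{w^2\psi_k,f_k-\frac12\psi_k}$. Then
\[
\frac d{dt}\mathcal M_k=\re\big\{\ang{w^2\me_k,f_k}+\ang{w^2\mathsf r_k,f_k-\psi_k}+\ang{w^2\psi_k,R_k}\big\},
\]
and both bounds follow.
\end{proof}

\subsection{Global solutions}

\begin{proposition}\label{energy}
There is $0<\delta_2\le\delta_1$ such that, as long as $\CH_N\le\delta_2$, there are functionals $\widetilde\CH_n\approx\CH_n$ with
\[
\frac d{dt}\widetilde\CH_n+c\CD_n\le C\Upsilon\widetilde\CH_n,\qquad0\le n\le N .
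\]
\end{proposition}

\begin{proof}
Let $\mathcal R=\sqrt{\CH_N}\,\CD_n+\Upsilon\CH_n$. Apply $\partial^\alpha$, $|\alpha|\le n$, to \eqref{pert} and \eqref{Max}, and take the unweighted energy identity. The term $(\partial^\alpha\me,\partial^\alpha f)=\int\partial^\alpha E\cdot\partial^\alpha\mathcal J$ cancels. Proposition \ref{coer}, Lemma \ref{lorentz} and \eqref{NL1} give
\[
\frac d{dt}\CH_n^0+c\|\IP f\|_{H^n_xD}^2\lesssim\mathcal R .
\]
Adding a small multiple of $\mathcal K_n$, we obtain $\widetilde\CH_n^0\approx\CH_n^0$ with
\begin{equation}\label{E0}
\frac d{dt}\widetilde\CH_n^0+c\CD_n^0\lesssim\mathcal R .
\end{equation}

Next use Proposition \ref{weighted} with $G=\me+\Gamma(f,f)$. The term $\Gamma(f,f)$ contributes $O(\mathcal R)$. In $(\!(\me,f)\!)_n$, the words with $|\alpha|<n$ contribute $O(\|E\|_{H^{n-1}}\nn f_{n,D})$. The words with $|\alpha|=n$ have $w_A=\varpi^\ell$. By Lemma \ref{normal} and \eqref{hd}, they contribute $\frac d{dt}\mathcal M+O(\CD_n^0+\mathcal R)$, for a functional with $|\mathcal M|\lesssim\CH_n^0$. Thus
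\[
\frac d{dt}\Big(\frac12\nn f_n^2-\mathcal M\Big)+c\nn f_{n,D}^2\lesssim\CD_n^0+\mathcal R .
\]
Add a large multiple of \eqref{E0}, and take $\delta_2$ small to absorb $\sqrt{\CH_N}\,\CD_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the solution exists on $[0,T]$, with $\CH_N\le\delta_2$ and $\int_0^T\Upsilon\,dt\le11$. Put $\mathcal G_n=\widetilde\CH_n\exp(-C\int_0^t\Upsilon)$. Then $\mathcal G_n\approx\CH_n$, and Proposition \ref{energy} and \eqref{equiv} give
\[
\frac d{dt}\mathcal G_n+c\CD_n\le0,\qquad\mathcal G_{n-1}\lesssim\CD_n .
\]
For a small constant $\delta$, the sum $\sum_{i=0}^N\delta^i(1+t)^i\mathcal G_{N-i}$ is therefore nonincreasing. Hence
\begin{equation}\label{final}
\CH_n(t)\lesssim(1+t)^{-(N-n)}\CH_N(0),\qquad\int_0^T\CD_N\,dt\lesssim\CH_N(0),
\end{equation}
with constants independent of $T$. By Agmon's inequality,
\[
\|U\|_{W^{1,\infty}}\lesssim\|U\|_{H^2}^{1/2}\|U\|_{H^3}^{1/2}\lesssim(1+t)^{-(2N-5)/4}\sqrt{\CH_N(0)} .
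\]
If $-1\le\kappa<0$, the decay exponent is at least $5/4$ and $\tau=1$. If $\kappa<-1$, it is at least $13/4$, while $\tau^{-2}\le(1+t)^{11/5}$ and $13/4-11/5>1$. So in every case
\[
\int_0^T\Upsilon\,dt\le10+C\sqrt{\CH_N(0)} .
\]
For small $\delta_0$ both assumptions are strictly improved. By continuity and Theorem \ref{local}, the solution is global. The bound \eqref{decay} follows from \eqref{final} and \eqref{equiv}. Uniqueness and positivity come from Theorem \ref{local}.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{Max}, $\frac12\frac d{dt}|U_k|^2=-\re\ang{\me_k,f_k}$. Apply Lemma \ref{normal} with $w=1$ and integrate in time. By \eqref{hd} and \eqref{final},
\[
\sup_t|k|^{2N}h_k^2+\int_0^\infty|k|^{2N}d_k^2\,dt\lesssim\CE_{N,\ell}(0).
\]
So every solution from Theorem \ref{main} satisfies
\begin{equation}\label{persist}
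|k|^{2N}\Big||U_k(t)|^2-|U_k(0)|^2\Big|\le C\,\frac{\sqrt{1+t}}{|k|}\,\CE_{N,\ell}(0),\qquad k\ne0 .
\end{equation}

Fix a radial $\varphi\in C_c^\infty(\R^3)$ with $\int\sJ\varphi=0$ and $\int p^0\sJ\varphi=-1/(4|\T^3|)$. For a small function $\Theta(x_1)\in H^N$ of mean zero, take the data
\[
E=0,\qquad B=\bar B+(0,\Theta,0),\qquad f_\pm=\|\Theta\|^2\varphi(p).
\]
They are admissible, they have $F_\pm\ge0$, and $\CE_{N,\ell}(0)\approx\|\Theta\|_{H^N}^2$.

For (i), let $\Theta=\epsilon m^{-N}\sin(mx_1)$ and $k=(m,0,0)$, where $m=\lceil C'\sqrt{1+t}\,\rceil$. If $C'$ is large, \eqref{persist} gives $m^{2N}|U_k(t)|^2\ge\epsilon^2/8$. Hence $\|U(t)\|_{H^n}^2\gtrsim\epsilon^2m^{-2(N-n)}$, which is the claim.

For (ii), let $\Theta=\epsilon\sum_{i\ge1}i^{-1}2^{-iN}\sin(2^ix_1)$. Given $t$, let $i$ be the least index with $2^ii^{-2}\ge C'\sqrt{1+t}$. Then \eqref{persist} at $k=(2^i,0,0)$ gives
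\[
\|U(t)\|_{H^n}^2\gtrsim\epsilon^2i^{-2}2^{-2i(N-n)} .
\]
Since $2^i\lesssim\sqrt{1+t}\,\log^2(2+t)$, the claim follows.
\end{proof}

\end{document}
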